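\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GH}{\mathcal{G}H}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}

\title{Sublevel Sets, Generating Families \\ and Linearized Contact Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fuchs and Rutherford that the generating family homology of a Legendrian knot in standard contact $\R^3$ is one of its linearized contact homologies. The augmentation is read off from the filtrations of one singular chain complex by sublevel sets, and both homologies are computed by the same Mayer--Vietoris map. Morse--Smale metrics, handle slides, splashes and sheaves are not needed.
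\end{abstract}

\tableofcontents

\section{Introduction}

This paper compares two homological invariants of a Legendrian knot $\ell$ in $\R^3$ with its standard contact structure. The first comes from the differential graded algebra (DGA) of Chekanov and Eliashberg \cite{Ch}, \cite{El}, whose differential counts immersed polygons. Each graded augmentation $\eps$ of the DGA gives linearized homology groups $H^\eps_*(\ell)$. The second goes back to Traynor \cite{Tr}, Jordan and Traynor \cite{JTr}, and Pushkar. If $\ell$ is generated by a family of functions $F(x,t)=f_t(x)$ on $\R^N$, one forms $w(x,y,t)=f_t(x)-f_t(y)$ and puts
\[
\GH_*(F)=H_{*+N+1}(w\ge\delta,\,w=\delta;\,\Z_2)
\]
for small $\delta>0$. Our purpose is to give a simpler proof of the main result of Fuchs and Rutherford \cite[Theorem 5.3]{FR}.

\bigskip
\noindent{\bf Theorem \ref{main}} {\it Let $F$ be a generating family for $\ell$, linear at infinity. Then $\GH_*(F)\cong H^\eps_*(\ell)$ for some graded augmentation $\eps$ of the Chekanov--Eliashberg DGA of $\ell$.}
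\bigskip

The proof in \cite{FR} follows the Morse complex of $f_t$ through its bifurcations, builds a cell decomposition from fiberwise descending manifolds, and compares the cellular complex, through several quotients, with the linearized complex of a diagram enlarged by ``splashes''. A second route passes through constructible sheaves. Shende \cite{Sh} expresses generating family homology by morphisms of sheaves, and Ng, Rutherford, Shende, Sivek and Zaslow \cite{NRSSZ} identify sheaves with augmentations. (The reverse inclusion of invariants is also addressed in \cite{Sh}; we do not consider it. See \cite{CS} for recent work on generating families and sheaves.) Henry and Rutherford \cite{HR1} propose a third route, which depends on a conjecture about gradient trajectories.

The proof below rests on two observations. First, over a short interval of $t$, the set $\{w<\delta\}$ may be replaced by a finite union of products of sublevel and superlevel sets. Its cohomology is then given by the K\"unneth formula and duality, in terms of the singular chains of $\R^N$ filtered by sublevel sets. Second, nothing obliges us to use the bases of Morse complexes that a metric would provide. We carry one basis along from left to right. It has to be adjusted only at crossings, by a single scalar, and these scalars are the augmentation.

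Apart from textbook topology, we use three results, all of which are also used in \cite{FR}: the form of a generic one-parameter family of functions, Ng's resolution, and Chekanov's invariance theorem. They are stated in Section 2. The front need not be in any special position.

Several ingredients have close antecedents. Slicing both invariants along the $t$-axis and comparing triangular matrices is the plan of \cite{FR}, and such matrices are also the local pieces in \cite{NRSSZ}. Sublevel filtrations are used in \cite{B} and \cite{ChP}. Our bases correspond to Henry's $A$-form Morse complex sequences \cite{H}, and the condition on flags at a crossing is that of \cite{STZ}. Proposition \ref{stair} is an elementary, single-fiber counterpart of Shende's identification.

\paragraph{Overview of the paper:} Section 2 fixes definitions. Section 3 writes the differential of the DGA as a matrix recursion. Section 4 treats filtered complexes and the sublevel sets of a single function. The theorem is proved in Section 5. All coefficients are in $\Z_2$.

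\section{Background}

\subsection{Generating families}

Put $M=\R^N$. Let $F\colon M\times\R\to\R$ be smooth and {\sl linear at infinity}, that is, equal to a nonzero linear function $l(x)$ outside a compact set. It is a {\sl generating family} for $\ell$ if $0$ is a regular value of $\partial F/\partial x$ and the map $(x,t)\mapsto(t,\partial_tF,F)$ embeds $\{\partial F/\partial x=0\}$ onto $\ell$. The front of $\ell$ consists of the points $(t,z)$ for which $z$ is a critical value of $f_t$.

The positive critical values of $w$ are the lengths of the segments parallel to the $z$-axis with both ends on $\ell$. Since $\ell$ is compact, embedded and nowhere tangent to the $z$-direction, they are bounded away from $0$, uniformly under small perturbations of $F$. The number $\delta$ is taken below all of them. The gradients of $w$ and of $w_t=w(\cdot,\cdot,t)$ are bounded, and have norm at least $|\nabla l|$ outside a compact set. So the usual deformation arguments of Morse theory \cite{M} apply to $w$, and likewise to $f_t$. In particular,
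\begin{equation}\label{GH}
\GH_n(F)\cong H_{n+N+1}(M\times M\times\R,\{w<\delta\}),
\end{equation}
and these groups do not depend on $\delta$.

Call $F$ {\sl generic} if $f_t$ is a Morse function with distinct critical values except at finitely many {\sl singular} values of $t$, each of which is accounted for by one birth, one death, or one transverse crossing of two critical values. These are the left cusps, right cusps and crossings of the front. An arbitrarily $C^\infty$-small, compactly supported perturbation makes $F$ generic \cite{Ce}.

\begin{lemma}\label{generic}
A sufficiently small such perturbation changes neither $\GH_*(F)$ nor the Legendrian isotopy class of $\ell$.
\end{lemma}

\paragraph{Proof.} Transversality and embeddedness are open conditions, so the segment from $F$ to its perturbation $F'$ generates a Legendrian isotopy. We may assume that $w$ and $w'$ have no critical values in $(0,4\delta]$ and that $|w-w'|<\delta$. In
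\[
\{w<\delta\}\subset\{w'<2\delta\}\subset\{w<3\delta\}\subset\{w'<4\delta\}
\]
both composites of two inclusions are homology isomorphisms. Hence so is the middle inclusion. \qed

\subsection{The Chekanov--Eliashberg DGA}

The {\sl resolution} $\Gamma$ of a generic front is obtained by keeping each crossing, rounding each left cusp to a left cap, and replacing each right cusp by a crossing followed by a right cap. Ng \cite[Proposition 2.2]{Ng} shows that $\Gamma$ is the Lagrangian projection of a knot Legendrian isotopic to $\ell$. At each crossing of $\Gamma$ the left and right quadrants are positive, and the other two are negative.

The DGA is the free unital algebra on the crossings of $\Gamma$. The differential $\partial q$ is a sum over the immersed polygons with boundary on $\Gamma$ and convex corners, of which one is positive and lies at $q$ and the others are negative. Each polygon contributes the product of its negative corners in counterclockwise order. The Morse index is a Maslov potential on the front. Thus the degree $|q|$ is the index of the upper strand minus that of the lower strand, both taken just to the left of $q$.

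A {\sl graded augmentation} is a unital homomorphism $\eps$ to $\Z_2$ which vanishes on generators of nonzero degree and satisfies $\eps\partial=0$. Let $\Lambda$ be the graded space of $\Z_2$-valued functions on the set of generators. For $\eta\in\Lambda$, extend $\eps+\tau\eta$ to a homomorphism into $\Z_2[\tau]/(\tau^2)$, and define $\partial^*\eta\in\Lambda$ by
\[
(\eps+\tau\eta)(\partial q)=\tau\,(\partial^*\eta)(q).
\]
Then $(\Lambda,\partial^*)$ is the dual of the linearized complex, so $H^n(\Lambda)$ is dual to $H^\eps_n$.

\begin{theorem}[Chekanov \cite{Ch}]\label{chekanov}
The set of isomorphism classes of the graded groups $H^\eps_*(\ell)$, as $\eps$ runs over the graded augmentations, is invariant under Legendrian isotopy.
\end{theorem}

\section{The differential as a matrix recursion}

Cut a generic front by vertical lines $t=t_0<\dots<t_m$ into pieces with at most one singularity each, the first and last lines missing the front. Cut $\Gamma$ accordingly, and number the strands on each line from the top.

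When the $j$-th piece has a singularity, we write $k,k+1$ for the two strands involved, $E$ for the matrix unit in position $(k,k+1)$, and $P$ for the matrix of the transposition of $k$ and $k+1$. Across a cusp, the other strands keep the numbers they have on the side with more strands. A hat on a matrix means that its $(k,k+1)$ entry is replaced by $0$. If the piece has a crossing or a right cusp, $q_j$ is the corresponding generator and
\[
B=(1+q_jE)\,\widehat X_{j-1}\,(1+q_jE).
\]
Here $X_0$ is the empty matrix, and the strictly upper triangular matrices $X_j$ over the DGA are defined by
\begin{equation}\label{rec}
\begin{array}{ll}
\mbox{no singularity:}& X_j=X_{j-1},\\
\mbox{left cusp:}& X_j=X_{j-1}\oplus E,\\
\mbox{crossing:}& X_j=PBP,\\
\mbox{right cusp:}& (X_j)_{uv}=B_{uv}+B_{u,k+1}B_{kv}\quad(u,v\ne k,k+1).
\end{array}
\end{equation}
The notation $X\oplus E$ means that zero rows and columns $k,k+1$ are inserted in $X$ and then $E$ is added.

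\begin{proposition}\label{dga}
At a crossing, $\partial q_j=(X_{j-1})_{k,k+1}$. At a right cusp, $\partial q_j=1+(X_{j-1})_{k,k+1}$.
\end{proposition}

This way of counting polygons is known; compare \cite{Ng}, \cite{Si}, \cite{HR2}, \cite{Su}. We include the argument.

\paragraph{Proof.} A {\sl half-polygon} is an immersed polygon with convex corners which has one vertical side, lies locally to the left of this side, and has the rest of its boundary on $\Gamma$, with negative corners only.

On a polygon or half-polygon, $t$ can have a local maximum only on the vertical side, at a corner covering a left quadrant, or at the tip of a right cap covered from inside. In the last case, following the polygon leftwards from the tip shows that it is the small loop at that right cusp. These loops give the terms $1$.

In every other case there is therefore exactly one local maximum, and it is the vertical side or the positive corner. A vertical segment across the polygon cuts it into two disks. The right one contains a local maximum, so the left one is a half-polygon. Thus the remaining terms of $\partial q_j$ count the half-polygons whose side joins strands $k$ and $k+1$ on $t=t_{j-1}$.

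It remains to see that $(X_j)_{uv}$ counts the half-polygons whose side joins $u$ and $v$ on $t=t_j$. Move the side leftwards past one feature of $\Gamma$. Let $X'$ and $X$ be the counts on its right and left.

At a left cap, a side with no end on the cap is unaffected. Otherwise the boundary runs around the tip. If the polygon is inside the cap, the side joins $k$ and $k+1$ and the polygon closes up. If it is outside, it turns back to the right and has a second local maximum, which is impossible. So $X'=X\oplus E$.

At a crossing $q$, a side joining $k$ and $k+1$ would end in a positive corner, so $X'_{k,k+1}=0$. Otherwise the ends go straight, except that a top end on $k+1$ or a bottom end on $k$ may also turn at a negative corner. For $u<k$ and $v>k+1$ this gives
\[
\begin{array}{ll}
X'_{kv}=X_{k+1,v},& X'_{k+1,v}=X_{kv}+qX_{k+1,v},\\
X'_{u,k+1}=X_{uk},& X'_{uk}=X_{u,k+1}+X_{uk}\,q,
\end{array}
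\]
that is, $X'=PBP$.

At a right cap, a side either passes over the cap or splits in two at its tip, so $X'_{uv}=X_{uv}+X_{uk}X_{k+1,v}$. Applying this to $X=PBP$ gives the rule for a right cusp. \qed

\section{Filtered complexes and sublevel sets}

\subsection{Filtered complexes}

Consider chain complexes $Q$ with a finite filtration by subcomplexes $0=Q_0\subset\dots\subset Q_r=Q$, and put $\gr_iQ=Q_i/Q_{i-1}$. Let $\n(Q)$ be the cochain complex of linear maps $\alpha\colon Q\to Q$ with $\alpha(Q_i)\subset Q_{i-1}$ for all $i$. Its differential is $[d,\alpha]=d\alpha+\alpha d$, and $\alpha$ has degree $n$ if it lowers degrees by $n$. Refining the filtration enlarges $\n(Q)$. We call $Q$ {\sl minimal} if $d\in\n(Q)$.

An {\sl equivalence} is a chain homotopy equivalence in which all maps and homotopies preserve the filtrations. An equivalence $\varphi\colon Q\to Q'$ with homotopy inverse $\bar\varphi$ gives a chain map
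\[
\varphi_\#\colon\n(Q)\to\n(Q'),\qquad\alpha\mapsto\varphi\alpha\bar\varphi .
\]
Composing $\alpha$ with a filtered homotopy again lowers the filtration. Hence the map induced by $\varphi_\#$ on cohomology depends only on the filtered homotopy class of $\varphi$. It respects composition, so it is an isomorphism. It also commutes with passing to a coarser filtration.

The following lemma is standard.

\begin{lemma}\label{cancel}
{\rm(i)} Let $K_i\subset Q_i$ be graded subspaces such that $d\colon K_i\to\gr_iQ$ is injective, and let $K=\sum K_i$. Then $\pr\colon Q\to Q/(K+dK)$ is an equivalence, with a homotopy inverse $\sigma$ satisfying $\pr\sigma=1$.

{\rm(ii)} Every filtered complex is equivalent to a minimal one.

{\rm(iii)} An equivalence of minimal complexes is an isomorphism.
\end{lemma}

\paragraph{Proof.} (i) Write $Q_i=Q_{i-1}\oplus K_i\oplus dK_i\oplus H_i$. Define $h$ to be inverse to $d$ on each $dK_i$ and zero on each $K_i$ and $H_i$. The filtered chain map $1+dh+hd$ kills $K+dK$ and is the identity modulo $K+dK$. It induces $\sigma$.

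(ii) Let $K_i$ lift a complement to the cycles in $\gr_iQ$, and apply (i).

(iii) An equivalence is an isomorphism on $H_*(\gr_i)$, which for minimal complexes is $\gr_i$ itself. \qed

\subsection{The difference function on one fiber}

Let $f\colon M\to\R$ be a Morse function with distinct critical values, equal to $l$ outside a compact set. Put $M_a=\{f<a\}$ and $M^a=\{f>a\}$. Let $C$, $C_a$ and $C^a$ be the reduced singular chain complexes of $M$, $M_a$ and $M^a$. Here ``reduced'' means that $0$-chains have coefficient sum zero.

Let $L=\{a_1<\dots<a_{r-1}\}$ be a set of regular values, called {\sl levels}, and put $a_0=-\infty$, $a_r=+\infty$. The intervals $(a_{i-1},a_i)$ are the {\sl bands} of $L$. Write $C_L$ for $C$ filtered by the $C_{a_i}$, and put
\[
Y_L=\bigcup_{i=1}^rM_{a_i}\times M^{a_{i-1}}.
\]
The complement of this open set consists of the pairs $(x,y)$ with $f(x)\ge a\ge f(y)$ for some $a\in L$.

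\begin{proposition}\label{stair}
There are isomorphisms
\[
H^n(\n(C_L))\cong H^{n+N}(M\times M,Y_L).
\]
They depend on $f$ only through the sets $M_a,M^a$ for $a\in L$, and they commute with the maps induced by enlarging $L$.
\end{proposition}

\paragraph{Proof.} Fix an $N$-cocycle $\omega$ on $M\times M$ which vanishes on chains missing the diagonal and represents the Thom class of the diagonal. Then $\omega(c\times c')$ is an intersection pairing on $C$, and it vanishes on $C_a\otimes C^a$. For every regular value $a$,
\begin{equation}\label{dual}
C_a\to(C/C^a)^*\quad\mbox{is a quasi-isomorphism.}
\end{equation}
Indeed, both sides are acyclic for $a\ll0$, when $M_a$ and $M^a$ are half-spaces. By the five lemma it then suffices to consider $C_b/C_a\to(C^a/C^b)^*$ when $(a,b)$ contains at most one critical value. If there is none, both sides are acyclic. If there is one, the homologies of $C_b/C_a$ and $C^a/C^b$ are generated by the descending and ascending disks, and these meet transversally in one point.

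Now consider two chain maps which do not depend on $f$ or $L$:
\[
S^*(M\times M)\longrightarrow(C\otimes C)^*\longleftarrow\Hom(C,C).
\]
Here $S^*$ denotes singular cochains, and the first map is dual to the cross product. The second sends $\alpha$ to $c\otimes c'\mapsto\omega(\alpha c\times c')$ and raises degrees by $N$. With $W=\sum_iC_{a_i}\otimes C^{a_{i-1}}$, they restrict to
\[
S^*(M\times M,Y_L)\longrightarrow(C\otimes C/W)^*\longleftarrow\n(C_L).
\]
We show that both restrictions are quasi-isomorphisms, which proves all the assertions.

Filter $C\otimes C/W$ by the images of $C_{a_i}\otimes C$. The $i$-th quotient is $\gr_iC_L\otimes(C/C^{a_{i-1}})$. Filter the pair $(M\times M,Y_L)$ by the open sets $Y_L\cup(M_{a_i}\times M)$. By excision, the $i$-th quotient has the homology of the product of pairs $(M_{a_i},M_{a_{i-1}})\times(M,M^{a_{i-1}})$. For $i=1$ both quotients vanish. For $i>1$ the cross product is a quasi-isomorphism between them by the K\"unneth theorem. This settles the first map.

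Filter $\n(C_L)$ by the condition of vanishing on $C_{a_i}$. On the $i$-th quotients the second map is
\[
\Hom(\gr_iC_L,\,C_{a_{i-1}})\to\Hom\bigl(\gr_iC_L,\,(C/C^{a_{i-1}})^*\bigr).
\]
Since we work over a field, this is a quasi-isomorphism by (\ref{dual}). \qed

\section{Generating family homology and the linearized complex}

\begin{theorem}[Fuchs, Rutherford]\label{main}
Let $F$ be a generating family for $\ell$, linear at infinity. Then $\GH_*(F)\cong H^\eps_*(\ell)$ for some graded augmentation $\eps$ of the Chekanov--Eliashberg DGA of $\ell$.
\end{theorem}

\paragraph{Outline of proof.} By Lemma \ref{generic} and Theorem \ref{chekanov}, we may assume that $F$ is generic and work with the DGA of $\Gamma$. In 5.1 we cut the $t$-axis into intervals over which finitely many sublevel sets stay fixed. In 5.2 we express $\GH_*(F)$ by the kernel and cokernel of a map $\Phi$. In 5.3 we pass to minimal complexes and obtain $\eps$. In 5.4 we show that the same kernel and cokernel give $H^\eps_*(\ell)$.

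\subsection{A subdivision of the front}

Take $T$ with $f_t=l$ for $|t|\ge T$. In (\ref{GH}) we may replace $\R$ by $[-T,T]$. Choose nonsingular values $-T=t_0<\dots<t_m=T$ and, for each $I_j=[t_{j-1},t_j]$, a point $s_j\in I_j$ and a finite set of levels $L_j$, with the following properties.

\begin{itemize}
\item[(a)] The segments $I_j\times L_j$ miss the front.
\item[(b)] Over $I_j$, each band contains at most one strand, with the possible exception of one {\sl singular band}. This band contains just the two branches of a crossing or cusp located at $t=s_j$, and their slopes differ for $t\ne s_j$.
\item[(c)] In the case of a crossing, each of its two critical points $p(t)$ lies in a disk of dimension equal to its index, varying continuously with $t\in I_j$. On this disk $f_t$ attains its maximum, nondegenerately, at $p(t)$, and on its boundary the values of $f_t$ are below the singular band.
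\end{itemize}

To arrange this near a singular value $s$, take levels separating the distinct critical values of $f_s$. At a crossing, first take small flat disks in the negative eigenspaces of the two Hessians, and put a level between the crossing and the values of $f_s$ on their boundaries. Translate the disks along with the critical points. Then (a)--(c) hold on a short interval around $s$. The rest of $[-T,T]$ is covered by finitely many short intervals without singular bands, and on these $s_j$ is arbitrary.

We may also assume:

\begin{itemize}
\item[(d)] For $a\in L_j$, the sets $\{f_t<a\}$ and $\{f_t>a\}$ do not depend on $t\in I_j$.
\end{itemize}

To see this, let $\chi(t,z)$ be a smooth function equal to $0$ near the front and to $1$ near the segments $I_j\times L_j$. The vector field
\[
-\chi(t,f_t)\,(\partial_tf_t)\,\nabla f_t/|\nabla f_t|^2
\]
is smooth and compactly supported. Let $\psi_t$ be the isotopy it generates. The function $t\mapsto f_t(\psi_tx)$ has zero derivative whenever its graph is near one of the segments. So if it takes a value $a\in L_j$ on $I_j$, it is constant there. Replace $f_t$ by $f_t\circ\psi_t$ for $|t|\le T$. This gives (d) and changes the pair in (\ref{GH}) by a diffeomorphism. It preserves $\ell$, the properties (a)--(c), and the equality $f_t(x)=l(x)$ for large $|x|$.

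By (d), $C_{L_j}$ and $Y_{L_j}$ can be defined using any $f_t$ with $t\in I_j$. Finally, for $0\le j\le m$, choose a finite set $L_j'$ of regular values of $f_{t_j}$ which separates its critical values and contains the levels of the adjacent intervals. Define $C_{L_j'}$ and $Y_{L_j'}$ using $f_{t_j}$.

\subsection{The Mayer--Vietoris sequence}

Let $(I,L,s)$ be any of the triples $(I_j,L_j,s_j)$ or $(\{t_j\},L_j',t_j)$. Take $\delta$ so small that, for all these triples and all $t\in I$, critical values of $f_t$ in different bands differ by more than $\delta$. Let $U_I$ be the part of $\{w<\delta\}$ over $I$.

\begin{lemma}\label{flow}
The inclusions of $U_I$ and of $Y_L\times I$ into their union are homology isomorphisms.
\end{lemma}

\paragraph{Proof.} For a constant $R>0$, consider the forward flow on $M\times M\times I$ of the bounded vector field $\xi=(s-t)\partial_t-R\,\nabla w_t$. By (d), it preserves $Y_L\times I$. Also
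\begin{equation}\label{xi}
\xi w=(s-t)\,\partial_tw-R\,|\nabla w_t|^2 .
\end{equation}
If $w=\delta$ and $\nabla w_t=0$, then $x$ and $y$ are critical points with distinct values in the same band. They lie on the two branches in the singular band, and these approach each other as $t$ moves towards $s$. By (b), $(s-t)\partial_tw<0$ at such a point. Hence $|\nabla w_t|$ is bounded away from zero on the closed set where $w=\delta$ and $(s-t)\partial_tw\ge0$. For large $R$ we get $\xi w<0$ on $\{w=\delta\}$, so the flow preserves $U_I$ too.

We claim that each trajectory enters both sets or neither. Along a trajectory $s-t$ decays exponentially, so the first term in (\ref{xi}) is integrable. Thus either $w\to-\infty$ or $|\nabla w_t|^2$ is integrable. In the first case the trajectory enters $\{w<0\}$, which lies in both sets. In the second it has a limit point $(x,y,s)$ with $x$ and $y$ critical for $f_s$. If $f_s(x)\le f_s(y)$, this point belongs to both open sets, and the trajectory enters both. If $f_s(x)>f_s(y)$, these values lie in different bands. The point is then outside the closures of both sets, and by invariance the trajectory meets neither.

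It follows that the flow carries any compact subset of the union into either of the two sets, while preserving that set. So both relative homologies vanish. \qed

The inclusions in Lemma \ref{flow} commute with restriction from $I_j$ to its ends. Together with Proposition \ref{stair}, they identify the restriction maps of the pairs $(M\times M\times I,U_I)$ with the maps induced by
\[
\n(C_{L_{j-1}'})\supset\n(C_{L_j})\subset\n(C_{L_j'}).
\]
Let
\[
\Phi^n\colon\bigoplus_{j=1}^mH^n(\n(C_{L_j}))\to\bigoplus_{j=1}^{m-1}H^n(\n(C_{L_j'}))
\]
be their sum. The slices $t=t_j$ are collared in the open set $\{w<\delta\}$, so the Mayer--Vietoris sequence applies to the decomposition $[-T,T]=\bigcup I_j$. With (\ref{GH}) it gives
\begin{equation}\label{MV}
\GH_n(F)^*\cong\Coker\Phi^n\oplus\Ker\Phi^{n+1}.
\end{equation}

\subsection{The augmentation}

By Lemma \ref{cancel}, choose equivalences $\pi_j\colon C_{L_j'}\to V_j$ with $V_j$ minimal. By Morse theory, a band of $L_j'$ contributes one dimension to $V_j$, in degree the Morse index, if it contains a critical value, and nothing otherwise. So the filtration of $V_j$ is a complete flag, and $V_0=V_m=0$.

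Call a homogeneous basis $e_1,e_2,\dots$ of $V_j$ {\sl adapted} if the terms of the flag are the spans $\langle e_u,e_{u+1},\dots\rangle$. Then $e_u$ corresponds to the $u$-th strand from the top. We write matrices by rows: $\alpha e_u=\sum_v\alpha_{uv}e_v$. In an adapted basis, $\n_j=\n(V_j)$ consists of all strictly upper triangular matrices. Let $d_j$ be the matrix of the differential.

We choose adapted bases by induction on $j$. Put $V=V_{j-1}$, $V'=V_j$ and $d=d_{j-1}$, and give $V$ and $V'$ the coarser filtrations indexed by $L_j$. Both are equivalent to $C_{L_j}$, so there is an equivalence $\varphi\colon V\to V'$ with $\varphi\pi_{j-1}\simeq\pi_j$. We may change $\varphi$ by a filtered homotopy. Let $\m_j\subset\n_{j-1}$ be $\n(V)$ for the coarser filtration, and let
\[
\rho_j\colon\m_j\to\n_j
\]
be $\varphi_\#$ followed by the inclusion. At a crossing or right cusp, $\m_j$ is defined by $\beta_{k,k+1}=0$. Otherwise $\m_j=\n_{j-1}$.

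A nonsingular band contributes at most one dimension to $V$ and to $V'$, so minimality can fail only in the singular band. The homology of the graded piece of $C_{L_j}$ in this band can be computed from any $f_t$ with $t\in I_j$. For a crossing it is two-dimensional, as we see at $t=s_j$. For a cusp it is zero, since at one end of $I_j$ the band contains no critical values.

\medskip
{\it Case of no singularity.} Both complexes are minimal, so $\varphi$ is an isomorphism. Use it to carry the basis over. Then $d_j=d$ and $\rho_j\beta=\beta$.

\medskip
{\it Case of a left cusp.} Here $V$ is minimal, and the graded piece of $V'$ in the singular band is two-dimensional and acyclic. Take a homogeneous $e_k\in V'$ representing a non-cycle of this piece, and put $e_{k+1}=d_je_k$. The quotient $V'/\langle e_k,e_{k+1}\rangle$ is minimal. By Lemma \ref{cancel}, $\pr\varphi$ is an isomorphism, and we may replace $\varphi$ by $\sigma\pr\varphi$. Then $V'=\varphi V\oplus\langle e_k,e_{k+1}\rangle$. Complete $e_k,e_{k+1}$ by the image of the basis of $V$, and take the projection to $V$ as $\bar\varphi$. We get
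\[
d_j=d\oplus E,\qquad\rho_j\beta=\beta\oplus0 .
\]

{\it Case of a right cusp.} Now $V'$ is minimal, and acyclicity in the singular band gives $d_{k,k+1}=1$. The quotient $V/\langle e_k,de_k\rangle$ is minimal, so $\varphi\sigma$ identifies it with $V'$. We may then take $\varphi=\pr$ and $\bar\varphi=\sigma$. Give $V'$ the basis formed by the images of the $e_u$, $u\ne k,k+1$. Using these $e_u$ to span the spaces $H_i$ in Lemma \ref{cancel}, we have
\[
\pr e_k=0,\qquad\pr e_{k+1}=\sum_{v>k+1}d_{kv}e_v,\qquad\sigma e_u=e_u+d_{u,k+1}e_k .
\]
Since $\beta_{k,k+1}=0$ for $\beta\in\m_j$, it follows that
\begin{equation}\label{right}
\begin{aligned}
(d_j)_{uv}&=d_{uv}+d_{u,k+1}d_{kv},\\
(\rho_j\beta)_{uv}&=\beta_{uv}+\beta_{u,k+1}d_{kv}+d_{u,k+1}\beta_{kv}.
\end{aligned}
\end{equation}
Put $\eps(q_j)=0$.

\medskip
{\it Case of a crossing.} The two-dimensional graded pieces of $V$ and $V'$ have two-dimensional homology, so both complexes are minimal. Thus $d_{k,k+1}=0$, and $\varphi$ identifies $V$ with $V'$. The two complete flags can differ only in the line they determine in
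\[
H_*(M_b,M_a)\cong\langle e_k,e_{k+1}\rangle,
\]
where $(a,b)$ is the singular band.

These lines are distinct. Indeed, the classes of the two disks in (c) do not depend on $t$, and Morse theory at $t=s_j$ shows that they form a basis of $H_*(M_b,M_a)$. At either end of $I_j$ the line is the image of $H_*(M_{b'},M_a)$, for a level $b'$ between the two critical values. It is therefore spanned by the disk of the lower critical point, and the lower point at one end is the upper point at the other.

The old line is $\langle e_{k+1}\rangle$. So the new one is spanned by a homogeneous vector $e_k+\lambda e_{k+1}$, where $\lambda=0$ unless $e_k$ and $e_{k+1}$ have the same degree. Replace the pair $e_k,e_{k+1}$ in the basis by $e_{k+1},\,e_k+\lambda e_{k+1}$. With $G=P(1+\lambda E)$ we get
\begin{equation}\label{cross}
d_j=GdG^{-1},\qquad\rho_j\beta=G\beta G^{-1}.
\end{equation}
Put $\eps(q_j)=\lambda$.

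\begin{lemma}\label{aug}
The homomorphism $\eps$ is a graded augmentation, and $\eps(X_j)=d_j$.
\end{lemma}

\paragraph{Proof.} In each case the formula for $d_j$ is the image of (\ref{rec}) under $\eps$, so $\eps(X_j)=d_j$ by induction. We found $d_{k,k+1}=0$ at crossings and $d_{k,k+1}=1$ at right cusps. By Proposition \ref{dga}, this says that $\eps\partial=0$. Finally, $\eps(q_j)\ne0$ only if $e_k$ and $e_{k+1}$ have the same degree, that is, $|q_j|=0$. \qed

\subsection{Comparison of the homology groups}

The maps $(\pi_j)_\#$ identify $\Phi$ with the map induced on cohomology by
\[
\bigoplus_{j=1}^m\m_j\to\bigoplus_{j=1}^m\n_{j-1},\qquad(\beta_j)\mapsto(\beta_j+\rho_{j-1}\beta_{j-1}).
\]
Here $\n_0=0$ and the term $\rho_0\beta_0$ is omitted. Let $Z=\bigoplus\m_j\oplus\bigoplus\n_{j-1}$ be the cone of this map. The degrees in the second summand are raised by one, and
\[
D(\beta,\gamma)_j=\bigl([d_{j-1},\beta_j],\ [d_{j-1},\gamma_j]+\beta_j+\rho_{j-1}\beta_{j-1}\bigr).
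\]
The exact sequence of the cone and (\ref{MV}) give
\[
H^{n+1}(Z)\cong\Coker\Phi^n\oplus\Ker\Phi^{n+1}\cong\GH_n(F)^*.
\]
All these spaces are finite-dimensional, so Theorem \ref{main} follows from the next lemma.

\begin{lemma}
$H^{n+1}(Z)\cong H^n(\Lambda)$.
\end{lemma}

\paragraph{Proof.} If the $j$-th piece has a generator $q_j$, put $E_j=E$; its degree in $\n_{j-1}$ is $|q_j|$. Otherwise put $E_j=0$ and read all terms involving $q_j$ as zero. Then $\n_{j-1}=\m_j\oplus\langle E_j\rangle$, and we use a hat for the projection to $\m_j$. Define an injection of degree one,
\[
\iota\colon\Lambda\to Z,\qquad\iota\eta=\bigl(0,(\eta(q_j)E_j)\bigr),
\]
and let $K=\bigoplus\m_j$ be the first summand of $Z$.

The map $K\to Z/(K\oplus\iota\Lambda)\cong\bigoplus\m_j$ induced by $D$ is
\[
(\beta_j)\mapsto\bigl(\beta_j+\widehat{\rho_{j-1}\beta_{j-1}}\bigr).
\]
It is triangular with identity diagonal, hence bijective. So $Z=K\oplus DK\oplus\iota\Lambda$, and the subcomplex $K\oplus DK$ is acyclic. It remains to check that
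\begin{equation}\label{goal}
D\iota\eta\equiv\iota\partial^*\eta\pmod{K\oplus DK}.
\end{equation}

Write $(\eps+\tau\eta)(X_j)=d_j+\tau\alpha_j$, and put
\[
\beta_j=\widehat\alpha_{j-1}+\eta(q_j)\,[d_{j-1},E_j]\in\m_j .
\]
We claim that $\alpha_j=\rho_j\beta_j$. This is immediate from (\ref{rec}) when there is no generator $q_j$. When there is one, put $\lambda=\eps(q_j)$. Since $E^2=0$,
\[
(\eps+\tau\eta)(B)=(1+\lambda E)\,(\widehat d_{j-1}+\tau\beta_j)\,(1+\lambda E).
\]
Substitute this in (\ref{rec}) and take the coefficient of $\tau$. At a crossing the result is the formula for $\rho_j\beta_j$ in (\ref{cross}). At a right cusp, where $\lambda=0$, it is the formula in (\ref{right}). This proves the claim.

The $j$-th entry of the second component of $D\iota\eta+D(\beta,0)$ is therefore
\[
\eta(q_j)\,[d_{j-1},E_j]+\beta_j+\alpha_{j-1}=\widehat\alpha_{j-1}+\alpha_{j-1}=(\partial^*\eta)(q_j)\,E_j,
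\]
where the last equality is Proposition \ref{dga}. The first component lies in $K$. This proves (\ref{goal}), and with it the theorem. \qed

\paragraph{Remark.} We never used that $\ell$ is connected. The proof applies equally to links, with the DGA graded by the Maslov potential that the Morse indices of $F$ define.

\end{document}
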